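\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,right=2cm,left=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\begin{document}

\noindent{\LARGE\textbf{Which St\"ackel Hamiltonians of Benenti type can be transformed to polynomial form}}

\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benenti systems generated by one polynomial separation curve are known to be polynomial in Vi\`ete and in Newton coordinates. We treat systems in which each of the $n$ degrees of freedom has its own curve $\varphi_i(\lambda)+\sum_rH_r\lambda^{n-r}=\frac12f_i(\lambda)\mu^2$, with rational $f_i$ and $\varphi_i$. We construct polynomial forms for several classes of such systems, including classes with $n$ different curves. We then prove a converse that covers all algebraic canonical transformations. If the $f_i$ have no multiple zeros and the curves have degree at least $2n+3$, a polynomial form exists if and only if the curves coincide and $f$ and $f\varphi$ are polynomials. The degree bound is sharp. For point transformations we obtain a similar criterion under a weaker degree assumption, and for $n=2$ a criterion that allows arbitrary multiple zeros.
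\end{abstract}

\section{Introduction}

This paper asks which St\"ackel systems of Benenti type have polynomial Hamiltonians in some canonical coordinates. We do not assume that the system comes from a single separation curve, and we do not prescribe the coordinates.

A Benenti system with $n$ degrees of freedom is determined by $n$ pairs of functions of one variable. The functions $f_i$ define the metric and the functions $\varphi_i$ define the potentials. In the separation coordinates $(\lambda,\mu)$ the Hamiltonians have the differences $\lambda_i-\lambda_j$ in their denominators.

For a single polynomial curve these denominators can be removed. Vanhaecke~\cite{V} obtained polynomial Hamiltonians with a polynomial Poisson bracket from an arbitrary plane curve. Buchstaber and Mikhailov~\cite{BM1} showed that the canonical Newton coordinates give polynomial Hamiltonians; see also their survey~\cite{BM2}. For Benenti systems the Vi\`ete coordinates do the same~\cite{B}. Maniraguha, Marciniak and Kurujyibwami~\cite{MMK} related the two coordinate systems and computed the metric and the Killing tensors in both. Their main conclusion is that the Hamiltonians are polynomial when all pairs $(f_i,\varphi_i)$ equal one pair $(f,\varphi)$ of polynomials. They asked whether this can be extended to different $f_i$ and $\varphi_i$.

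We show that the answer is yes for some large classes and no in general. Theorems~\ref{many} and~\ref{two} give explicit polynomial forms for systems with different curves. Theorem~\ref{nec} shows that, for curves of large enough degree, a polynomial form forces any two different curves to share a multiple zero of their functions $f_i$. This leads to the necessary and sufficient conditions of Theorems~\ref{main} and~\ref{plane}. The bounds in Theorem~\ref{main} cannot be lowered.

The closest earlier results in the converse direction that we know of are local. Bolsinov, Konyaev and Matveev~\cite{BKM} proved that an analytic metric of this kind is described by one function near a differentially non-degenerate collision of the $\lambda_i$. Other collisions are studied in~\cite{M,A}. Here no regularity is assumed at collisions, the metric may degenerate, and the transformation may mix positions with momenta.

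\section{St\"ackel systems of Benenti type}

We work over $\C$, so real analytic transformations are included by complexification. Let $n\ge2$, let $\{\lambda_i,\mu_j\}=\delta_{ij}$, and let $f_i\ne0$ and $\varphi_i$ be rational functions. Put
\[
H(t)=\sum_{r=1}^nH_rt^{n-r},\qquad F_i(\lambda,\mu)=\tfrac12f_i(\lambda)\mu^2-\varphi_i(\lambda).
\]
The Benenti Hamiltonians $H_r$ are defined by the separation relations
\begin{equation}\label{sep}
H(\lambda_i)=F_i(\lambda_i,\mu_i),\qquad i=1,\dots,n.
\end{equation}
Two separation curves are \emph{different} if $F_i\ne F_j$. Write $\chi(t)=\prod_k(t-\lambda_k)=\sum_{r=0}^n\rho_rt^{n-r}$ and $\Delta_i=\chi'(\lambda_i)$. Lagrange interpolation gives
\begin{equation}\label{lag}
H(t)=\sum_{i=1}^n\frac{F_i(\lambda_i,\mu_i)}{\Delta_i}\prod_{k\ne i}(t-\lambda_k).
\end{equation}
Thus $H_r=\frac12\mu^TK_rG\mu+V_r(\lambda)$, where
\[
G=\diag\bigl(f_i(\lambda_i)/\Delta_i\bigr),\quad L=\diag(\lambda_i),\quad K_1=I,\quad K_2=L-(\tr L)I.
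\]
Set $h_i=H(\lambda_i)$ and $y_i=f_i(\lambda_i)\mu_i$. By (\ref{sep}), $h_i$ depends only on $(\lambda_i,\mu_i)$, and
\begin{equation}\label{y}
y_i=\{\lambda_i,h_i\}=\sum_r\lambda_i^{n-r}\{\lambda_i,H_r\},\qquad
y_i^2=2f_i(\lambda_i)\bigl(\varphi_i(\lambda_i)+H(\lambda_i)\bigr).
\end{equation}
The $2n$ functions $\lambda_i,H_r$ are algebraically independent.

The degree of a rational function will mean the degree of its numerator minus that of its denominator, with $\deg0=-\infty$. For generic $H$ the function $f_i(\varphi_i+H)$ has degree $d_i$, and order $\nu_i(c)$ at $c\in\C$, where
\[
d_i=\deg f_i+\max(\deg\varphi_i,n-1),\qquad \nu_i(c)=\min(\ord_cf_i,\ \ord_cf_i\varphi_i).
\]
We call $d_i$ the \emph{degree} of the $i$-th curve and put $\nu_i(\infty)=2n+2-d_i$.

A translation of $\lambda$ replaces the $H_r$ by constant linear combinations. The \emph{inversion} $\tilde\lambda=1/\lambda$, $\tilde\mu=-\lambda^2\mu$ is canonical and gives the Benenti system with
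\begin{equation}\label{inv}
\tilde f_i(t)=t^{n+3}f_i(1/t),\qquad\tilde\varphi_i(t)=t^{n-1}\varphi_i(1/t),\qquad\tilde H_r=H_{n+1-r}.
\end{equation}
For this system $\tilde\nu_i(0)=\nu_i(\infty)$.

A \emph{polynomial form} is a local holomorphic canonical transformation $(\lambda,\mu)\to(x,p)$, defined near some point, after which all $H_r$ are polynomials in $(x,p)$. It is a \emph{point} polynomial form if it is the cotangent lift of a local change of coordinates $x=x(\lambda)$. It is \emph{algebraic} if $x$ and $p$ are algebraic functions of $(\lambda,\mu)$. Some such restriction is needed, since locally the $H_r$ themselves can be taken as momenta.

\section{Polynomial form of Benenti systems}

\subsection{One separation curve}

The Vi\`ete and Newton coordinates are the cotangent lifts of $q_r=\rho_r$ and $Q_r=\frac1r\sum_i\lambda_i^r$. We recall the known result, which holds for any number of degrees of freedom.

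\begin{lemma}[\cite{V,BM1,MMK}]\label{known}
If all $F_i$ in (\ref{sep}) equal one polynomial $F(\lambda,\mu)$, not necessarily quadratic in $\mu$, then the $H_r$ are polynomial in Vi\`ete and in Newton coordinates.
\end{lemma}

\begin{proof}
In both cases the coefficients of $\chi$ are polynomial in the positions. Moreover $\mu_i=M(\lambda_i)$, where $M(t)=-\sum_rp_r\sum_{k<r}q_kt^{r-1-k}$ with $q_0=1$, or $M(t)=\sum_rP_rt^{r-1}$, respectively. Then $H(t)$ is the remainder of $F(t,M(t))$ on division by the monic polynomial $\chi(t)$.
\end{proof}

A shift of momenta, familiar from the theory of Garnier systems~\cite{KO}, admits some potentials with poles.

\begin{proposition}\label{shift}
Let all pairs $(f_i,\varphi_i)$ equal $(f,\varphi)$, where $f$ is a polynomial without multiple zeros and $f\varphi$ is a polynomial. Then the system has an algebraic polynomial form.
\end{proposition}

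\begin{proof}
Choose a polynomial $a$ with $a^2=2f\varphi$ at the zeros of $f$. The substitution $\mu_i=\tilde\mu_i+a(\lambda_i)/f(\lambda_i)$ is canonical. It turns $F$ into the polynomial $\frac12f\tilde\mu^2+a\tilde\mu+(a^2-2f\varphi)/(2f)$, so Lemma~\ref{known} applies.
\end{proof}

\subsection{Arbitrarily many separation curves}

\begin{theorem}\label{many}
Let $f_i,\varphi_i$ be Laurent polynomials, which may be different for different $i$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The $f_i$ contain only powers $\ge n+2$, and the $\varphi_i$ only powers $\ge n$.
\item[(b)] The $f_i$ contain only powers $\le1$, and the $\varphi_i$ only negative powers.
\end{itemize}
Then a birational point transformation brings the system to polynomial form.
\end{theorem}

\begin{proof}
The inversion (\ref{inv}) reduces (b) to (a). In case (a) put
\[
\ell=(1,x_2,\dots,x_n),\qquad W=\prod_{i<j}(\ell_i-\ell_j),\qquad s=x_1W^3,\qquad\lambda_i=s\ell_i.
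\]
The inverse map is $x_1=\lambda_1/W^3$ and $x_j=\lambda_j/\lambda_1$ for $j\ge2$. The momenta satisfy
\[
s\mu_j=p_j-\frac{3x_1p_1}{W}\frac{\partial W}{\partial x_j}\quad(j\ge2),\qquad s\mu_1=x_1p_1-\sum_{j\ge2}x_js\mu_j.
\]
So every $Ws\mu_i$ is a polynomial, and $F_i(\lambda_i,\mu_i)$ is $s^nW^{-2}$ times a polynomial. Also $\Delta_i=s^{n-1}W_i$, where $W_i=\prod_{k\ne i}(\ell_i-\ell_k)$ divides $W$. Hence $F_i/\Delta_i$ is a polynomial multiple of $s/(W^2W_i)=x_1W/W_i$. Every term of (\ref{lag}) is therefore polynomial.
\end{proof}

\subsection{Two separation curves}

\begin{theorem}\label{two}
Let $(f_i,\varphi_i)=(f,\varphi)$ for $i\ge2$, and let $f,\varphi,f_1,\varphi_1$ be polynomials. The system has a point polynomial form in each of the following cases.
\begin{itemize}
\item[(a)] $\deg f_1\le n+3$ and $\deg\varphi_1\le n-1$. Here one may also add to $F_1$ a term $a(\lambda)\mu$, where $a$ is a polynomial of degree at most $n+1$.
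\item[(b)] $f_1$ and $f$ have a common multiple zero $c$ with $\varphi_1(c)=\varphi(c)$ and $f_1''(c)=k^2f''(c)$ for some positive integer $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\psi(t)=\prod_{i\ge2}(t-\lambda_i)=t^{n-1}+q_1t^{n-2}+\dots+q_{n-1}$. Let $\hat H(t)$ be the polynomial of degree at most $n-2$ with $\hat H(\lambda_i)=h_i$ for $i\ge2$. By Lemma~\ref{known} its coefficients are polynomial in the $q_r$ and their momenta. We have
\begin{equation}\label{newton}
H(t)=\hat H(t)+\psi(t)\,\frac{F_1(\lambda_1,\mu_1)-\hat H(\lambda_1)}{\psi(\lambda_1)}.
\end{equation}
So the $H_r$ are regular on $T^*U$, where $U=\{(\lambda_1,q)\in\C^n:\psi(\lambda_1)\ne0\}$.

(a) Put $\lambda_1=1/\tilde\lambda$ and $\mu_1=-\tilde\lambda^2\tilde\mu$, and multiply the numerator and denominator in (\ref{newton}) by $\tilde\lambda^{n-1}$. By the degree bounds both become regular at $\tilde\lambda=0$, and the denominator equals $1$ there. Hence the $H_r$ are regular on $T^*\bar U$, where $\bar U=U\cup(\{\infty\}\times\C^{n-1})\subset\mathbb P^1\times\C^{n-1}$.

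As coordinates on $\C^n$ take $b$, $w$ and the coefficients of a polynomial $S(t)$ of degree at most $n-3$, with $S=0$ if $n=2$. Set
\[
\lambda_1=w+1/b,\qquad\psi(t)=(t-w)^{n-1}+\bigl(b(t-w)-1\bigr)S(t).
\]
(Charts of this kind are standard in affine geometry, for instance on Danielewski surfaces.) For $b\neq0$ we get $\psi(\lambda_1)=b^{1-n}$, so these formulas define a morphism $\C^n\to\bar U$. Where $b\ne0$ it has the local inverse
\[
b=\psi(\lambda_1)^{1/(1-n)},\qquad w=\lambda_1-1/b,\qquad S=\frac{\psi-(t-w)^{n-1}}{b(t-\lambda_1)}.
\]
At $b=0$ we have $d\tilde\lambda=db$, and $(w,S)\mapsto(t-w)^{n-1}-S$ is an isomorphism onto the monic polynomials of degree $n-1$. The differential is thus invertible everywhere. The cotangent lift is a morphism $\C^{2n}\to T^*\bar U$, and it pulls the $H_r$ back to polynomials.

(b) Translate $c$ to $0$. Take as coordinates $u=\psi(\lambda_1)$, $w=\lambda_1/u^k$ and $q_1,\dots,q_{n-2}$. They identify $U$ with $\{u\ne0\}\subset\C^n$, so the $H_r$ can have a pole only along $u=0$.

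At a generic point of $u=0$ the roots of $\psi$ are simple and exactly one of them, say $\lambda_2$, vanishes. There $u=(\lambda_1-\lambda_2)e$ with $e$ a unit, and $\lambda_2=u(u^{k-1}w-1/e)$. It follows that $z=\lambda_2$, $\xi=\lambda_1/\lambda_2^k$, $\lambda_3,\dots,\lambda_n$ are local coordinates, and that $\lambda_1-\lambda_2$ is $z$ times a unit. In these coordinates
\[
\lambda_1\mu_1=\xi p_\xi,\qquad\lambda_2\mu_2=zp_z-k\xi p_\xi.
\]
All $h_i$ are therefore regular, and on $z=0$
\[
h_1-h_2=\tfrac14\bigl(f_1''(0)-k^2f''(0)\bigr)\xi^2p_\xi^2-\varphi_1(0)+\varphi(0)=0.
\]
So $(h_1-h_2)/(\lambda_1-\lambda_2)$ is regular. No other interpolation nodes collide, hence $H(t)$ is regular too.
\end{proof}

\begin{example}
Let $n=2$, $f_1=f_2=\lambda^2$, and let $\varphi_1,\varphi_2$ be any polynomials vanishing at $0$. With $\lambda_1=uw$ and $\lambda_2=u(w-1)$ we get the polynomials
\begin{align*}
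H_1&=\tfrac12(2w-1)up_u^2+w(1-w)p_up_w-\frac{\varphi_1(uw)-\varphi_2(uw-u)}{u},\\
H_2&=\tfrac12w^2\bigl(up_u+(1-w)p_w\bigr)^2-\varphi_1(uw)-uwH_1.
\end{align*}
\end{example}

\section{Obstructions to polynomial form}

For $c\in\C$ let $m_c=\max(0,\ord_cf_1,\dots,\ord_cf_n)$, and put $g(\lambda)=\prod_c(\lambda-c)^{\lfloor m_c/2\rfloor}$. Then no $f_i/g^2$ has a multiple zero, and $g=1$ if no $f_i$ has one. Until the end of the proof of Theorem~\ref{nec} we fix a polynomial form $(x,p)$ satisfying one of two hypotheses.
\begin{itemize}
\item[(P)] It is a point polynomial form, and for each $i$ either $\deg\varphi_i\ge n$ or $\deg f_i\ge n+4$.
\item[(A)] It is algebraic, and $d_i\ge2n+3+2\deg g$ for each $i$.
\end{itemize}
For a polynomial $\varphi_i$ the condition $\deg\varphi_i\ge n$ says that $\varphi_i$ is not a combination of the trivial potentials $1,\lambda,\dots,\lambda^{n-1}$.

\subsection{Uniqueness of the separation coordinates}

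In case (P) the tensors $G$ and $K_2G$ are polynomial in $x$. Hence $L=K_2-\frac{\tr K_2}{n-1}I$ is rational in $x$, and so is $\chi(t)=\det(tI-L)$. Thus in both cases $\lambda$ and $\mu$ are algebraic over $\mathcal K=\C(x,p)$.

Let $\mathcal E$ be the Galois closure of $\mathcal K(\lambda,\mu)$ over $\mathcal K$. Derivations extend uniquely from $\mathcal K$ to $\mathcal E$. So the Galois group preserves the Poisson bracket and the symplectic form, and it fixes the $H_r$.

\begin{lemma}\label{perm}
For every $\sigma\in\mathrm{Gal}(\mathcal E/\mathcal K)$ and every $i$ there is $j$ with $\sigma\lambda_i=\lambda_j$ and $F_i=F_j$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\lambda_i=\lambda_j$. The first formula in (\ref{y}) gives $\sigma y_i=y_j$. The second then gives $f_i(\varphi_i+H)=f_j(\varphi_j+H)$ at $\lambda_j$. As $\lambda_j,H_1,\dots,H_n$ are independent, $F_i=F_j$. It remains to show that $\chi(\sigma\lambda_i)=0$. In case (P) this holds because $\chi$ has coefficients in $\mathcal K$. Assume (A), and denote images under $\sigma$ by a prime.

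\emph{Step 1: periods.} Let $Y$ be a smooth affine variety with function field $\mathcal E$. Shrink it so that the functions in (\ref{y}) and their images under $\sigma$ are regular, the $y_i,y_i'$ have no zeros, and both $(\lambda,H)$ and $(\lambda',H)$ are local coordinates at every point. For a polynomial $a$ consider the closed form
\[
\alpha_a=\sum_{i=1}^n\Bigl(\frac{a(\lambda_i)\,d\lambda_i}{y_i}-\frac{a(\lambda_i')\,d\lambda_i'}{y_i'}\Bigr)
\]
on the fibres of $(H_1,\dots,H_n)\colon Y\to\C^n$. Differentiating (\ref{sep}) gives
\[
\sum_id\mu_i\wedge d\lambda_i=\sum_rdH_r\wedge\sum_i\frac{\lambda_i^{n-r}d\lambda_i}{y_i}.
\]
The left side is invariant under $\sigma$. Subtract the primed identity, contract with $\partial/\partial H_n$ and restrict to a fibre. The result is $\alpha_1=0$.

Take a loop in a fibre, move it continuously to nearby fibres, and let $I_j(H)$ be the period of $\alpha_{\lambda^j}$ over it. Up to sign, each term of $I_j$ is an integral of $\lambda^j\,d\lambda/\sqrt{2f_i(\varphi_i+H)}$ over a contour that can be kept fixed for small changes of $H$. Differentiating under the integral gives $\partial I_{j+1}/\partial H_n=\partial I_j/\partial H_{n-1}$. Since $I_0=0$, we obtain $\partial^jI_j/\partial H_n^j=0$. So the periods of every $\alpha_a$ are locally polynomial in $H_n$.

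\emph{Step 2: $\alpha_a=0$ for $a=g\lambda^j$, $0\le j\le n$.} Suppose that such a form $\alpha=\alpha_a$ is not zero. Choose a generic point of $Y$, freeze $H_1,\dots,H_{n-1}$ at their values there, and write $\tau=H_n$. Then $\varphi_i+H=\phi_i+\tau$, where $\phi_i$ is a fixed rational function of degree $\max(\deg\varphi_i,n-1)\ge1$.

In the part of $Y$ lying over this line, choose an irreducible algebraic surface through the point. Choose it smooth there, transverse to the fibre, and tangent to a fibre direction on which $\alpha\neq0$. Compactify it and resolve the singularities of the surface and of $\tau$. Over the complement $\Omega$ of a finite subset of $\C$ we obtain a smooth family of compact Riemann surfaces $\Gamma_\tau$, possibly disconnected. All but finitely many points of each $\Gamma_\tau$ lie in $Y$.

After removing finitely many more values of $\tau$, the function $f_i(\phi_i+\tau)/g^2$ has no multiple zeros in $\C$. Its degree is at least $2n+3$. Hence $a\,d\lambda/y$ is holomorphic on the compact curve $y^2=2f_i(\phi_i+\tau)$, and so $\alpha$ is holomorphic on $\Gamma_\tau$. The function
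\[
N(\tau)=\sqrt{-1}\int_{\Gamma_\tau}\alpha\wedge\bar\alpha
\]
is nonnegative and not identically zero. By Riemann's bilinear relations it is locally a Hermitian form in the periods of $\alpha$, with constant coefficients. The cycles can be represented by loops in $Y$. By Step 1 and the connectedness of $\Omega$, the function $N$ is therefore a polynomial in $\tau$ and $\bar\tau$.

The mapping degrees of $\lambda_i$ and $\lambda_i'$ on $\Gamma_\tau$ are bounded independently of $\tau$. The triangle inequality for the $L^2$ norm thus gives
\[
N(\tau)\le C\sum_i\int_\C\frac{|a|^2\,dA}{|f_i|\,|\phi_i+\tau|},
\]
where $dA$ is the area element in the $\lambda$-plane. For any $\phi\in\C$ the mean of $1/|\phi+\tau|$ over the disc $|\tau|\le r$ is at most $6/(r+|\phi|)$. Indeed, this mean is always at most $2/r$, and it is at most $1/(|\phi|-r)$ when $|\phi|\ge2r$. So the mean of $N$ over this disc is at most
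\[
6C\sum_i\int_\C\frac{|a|^2\,dA}{|f_i|\,(r+|\phi_i|)}.
\]
For $r=1$ the integrands are $O(|\lambda-c|^{-1})$ at each finite point $c$ and $O(|\lambda|^{-3})$ at infinity, so they are integrable. By dominated convergence the mean of $N$ tends to $0$ as $r\to\infty$. But this mean is a polynomial in $r$, so it vanishes identically. Thus $N=0$, a contradiction.

\emph{Step 3.} We finish with the Gauss map argument known from Andreotti's proof of Torelli's theorem~\cite{An}. Multiply $\alpha_{g\lambda^j}=0$ by $\rho_{n-j}$ and sum over $j=0,\dots,n$. As $\chi(\lambda_i)=0$, we get $\sum_ig(\lambda_i')\chi(\lambda_i')\,d\lambda_i'/y_i'=0$ on the fibres. The $d\lambda_i'$ are independent there, so $\chi(\lambda_i')=0$.
\end{proof}

\subsection{Behaviour along a hypersurface}

Let $D$ be an irreducible algebraic hypersurface in the space $\C^{2n}$ of the variables $(x,p)$. Near a generic point of $D$ choose holomorphic Darboux coordinates $(z,\zeta,\dots)$ with $D=\{z=0\}$ and $\{z,\zeta\}=1$. Fix an embedding of $\mathcal E$ into the Puiseux series in $z$ whose coefficients are meromorphic germs on $D$.

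Let $v(a)$ be the order in $z$ of $a\in\mathcal E$. If $v(a)\ge0$, let $\bar a$ be its coefficient of $z^0$. We say that $\lambda_i$ \emph{tends to} $c\in\C$ if $v(\lambda_i-c)>0$, and to $\infty$ if $v(\lambda_i)<0$. Monodromy around $D$ defines an element $\sigma$ of the Galois group that preserves $v(a)$ and $\bar a$. An element fixed by $\sigma^e$ is a series in $z^{1/e}$.

Since the $H_r$ are polynomials, $v(H_r)\ge0$. For nonzero $a,b\in\mathcal E$ put
\[
\delta(a,b)=v(a)+v(b)-v(\{a,b\}).
\]

\begin{lemma}\label{br}
Let $a,b,u,a_1,\dots,a_{2m}$ be nonzero elements of $\mathcal E$.
\begin{itemize}
\item[(i)] The Pfaffian of the matrix of brackets satisfies $v\bigl(\Pf(\{a_k,a_l\})\bigr)\ge\sum_kv(a_k)-1$. In particular $\delta(a,b)\le1$.
\item[(ii)] If $v(u)\ne0$ and $\{u,a\}=\{u,b\}=0$, then $\delta(a,b)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Pfaffian is a signed sum of $2m\times2m$ minors of the Jacobian matrix of the $a_k$ in the Darboux coordinates. Each term of a minor contains at most one derivative in $z$. That derivative lowers the order by at most $1$, and the others do not lower it.

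(ii) Write $a^z=z\,\partial_za/a$ and $a^\zeta=\partial_\zeta a/a$. Both have nonnegative order, and
\[
\frac{z\{a,b\}}{ab}=a^zb^\zeta-a^\zeta b^z+O(z),
\]
where $O(z)$ stands for terms of order at least $1$. The series $u^z$ has order $0$, with leading coefficient $v(u)$. So $\{u,a\}=0$ gives $a^\zeta=(u^\zeta/u^z)\,a^z+O(z)$, and likewise for $b$. Hence $a^zb^\zeta-a^\zeta b^z=O(z)$.
\end{proof}

\begin{lemma}\label{pole}
\begin{itemize}
\item[(i)] If $c\in\C$ and $k=v(\lambda_i-c)>0$, then some function $b$ of $(\lambda_i,\mu_i)$ satisfies $\delta(\lambda_i-c,b)\ge k\bigl(1-\frac12\nu_i(c)\bigr)$.
\item[(ii)] If $c\in\C\cup\{\infty\}$ and $\nu_i(c)<0$, then $\lambda_i$ does not tend to $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $v(h_i)\ge0$, because $h_i=H(\lambda_i)$. If $\varphi_i$ has a pole at $c$, take $b=h_i$. Then (\ref{y}) gives $v(y_i)=\frac12k\nu_i(c)$. Otherwise take $b=\varphi_i(\lambda_i)+h_i$, and then $v(y_i)=\frac12(k\nu_i(c)+v(b))$. In both cases $v(b)\ge0$ and $\{\lambda_i-c,b\}=y_i$, which gives the inequality.

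(ii) By the inversion we may assume $c\in\C$. Suppose that $k=v(\lambda_i-c)>0$. By (i), $\delta(\lambda_i-c,b)\ge\frac32k>0$. Lemma~\ref{br}(ii) with $u=\lambda_j-c$ shows that no other $\lambda_j$ tends to $c$. By Lemma~\ref{perm} the monodromy then fixes $\lambda_i$, so $k$ is an integer. Thus $\delta(\lambda_i-c,b)\ge\frac32$, contrary to Lemma~\ref{br}(i).
\end{proof}

\begin{lemma}\label{coll}
Suppose that $F_i\ne F_j$, that $v(\lambda_i),v(\lambda_j)\ge0$, and that $\bar\lambda_i=\bar\lambda_j$. Then this common value is a constant, and it is a multiple zero of both $f_i$ and $f_j$.
\end{lemma}

\begin{proof}
Denote the common value by $\bar\lambda$, and suppose first that it is a constant $c$. If $c$ is not a multiple zero of $f_i$, then $\nu_i(c)\le1$. Lemma~\ref{pole}(i) gives $\delta(\lambda_i-c,b)>0$, contrary to Lemma~\ref{br}(ii) with $u=\lambda_j-c$. The same argument applies to $f_j$.

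Now suppose that $\bar\lambda$ is not constant. Let $J$ be the set of indices $l$ with $v(\lambda_l-\lambda_i)>0$; it contains $i$ and $j$. For $l\in J$ we have $v(\lambda_l)=v(f_l(\lambda_l))=0$ and $v(\varphi_l(\lambda_l))\ge0$. Since $h_l=H(\lambda_l)$,
\begin{equation}\label{hh}
v(h_l-h_m)\ge v(\lambda_l-\lambda_m)>0\qquad(l,m\in J).
\end{equation}
In particular the $\bar h_l$ with $l\in J$ have a common value $\bar h$.

Assume that $\bar h$ is algebraic over $\C(\bar\lambda)$, with monic minimal polynomial $P(\bar\lambda,h)$. The nonzero functions $b=P(\lambda_i,h_i)$ and $u=P(\lambda_j,h_j)$ have positive order. We have $\{\lambda_i,b\}=P_h(\lambda_i,h_i)\,y_i$, and the first factor has order $0$. By (\ref{y}), $v(y_i)=\frac12v(b)$ if $P=h+\varphi_i$, and $v(y_i)=0$ otherwise. So $\delta(\lambda_i,b)>0$, contrary to Lemma~\ref{br}(ii).

Hence $\bar\lambda$ and $\bar h$ are algebraically independent, and $v(h_l)=v(y_l)=0$ for $l\in J$. Fix $m\in J$ and consider the functions $\lambda_m$, $h_m$ and $\lambda_l-\lambda_m$, $h_l-h_m$ for $l\in J\setminus\{m\}$. They arise from the pairs $(\lambda_l,h_l)$ by a unimodular linear change, so their Pfaffian is $\pm\prod_{l\in J}y_l$. Lemma~\ref{br}(i) and (\ref{hh}) give
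\begin{equation}\label{half}
\sum_{l\in J\setminus\{m\}}v(\lambda_l-\lambda_m)\le\tfrac12.
\end{equation}
The monodromy permutes the $\lambda_l$ with $l\in J$. It cannot fix all of them, for then the sum in (\ref{half}) would be a positive integer. Choose $m$ such that the orbit of $\lambda_m$ has length $e\ge2$. The other $e-1$ members of the orbit contribute at least $(e-1)/e$ to the sum. So $e=2$, and the orbit exhausts $J$. The monodromy therefore exchanges $\lambda_i$ and $\lambda_j$. By Lemma~\ref{perm}, $F_i=F_j$, a contradiction.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{nec}
Suppose that a Benenti system has a polynomial form satisfying (P) or (A). Then all $f_i$ and $f_i\varphi_i$ are polynomials, and in case (P) so are all $\varphi_i$. Moreover, whenever $F_i\ne F_j$, the polynomials $f_i$ and $f_j$ have a common multiple zero.
\end{theorem}

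\begin{proof}
In case (P) the potentials $V_r=H_r|_{p=0}$ are polynomials in $x$, and
\begin{equation}\label{pot}
\varphi_i(\lambda_i)=-\sum_rV_r\lambda_i^{n-r}.
\end{equation}
We claim that $v(\lambda_i)\ge0$ along every hypersurface $D$. If $d_i\ge2n+3$, this is Lemma~\ref{pole}(ii) with $c=\infty$. Otherwise we are in case (P) with $\deg\varphi_i\ge n$. Then $v(\lambda_i)<0$ would give the two sides of (\ref{pot}) different orders.

Let $\chi_i(t)$ be the product of the factors $t-\lambda_l$ over all $l$ with $F_l=F_i$. By Lemma~\ref{perm} its coefficients lie in $\C(x,p)$. By the claim they have no poles, so they are polynomials.

For $c\in\C$ the polynomial $\chi_i(c)$ is not constant, so it vanishes on some hypersurface $D$. Along $D$ some $\lambda_l$ with $F_l=F_i$ tends to $c$. Lemma~\ref{pole}(ii) gives $\nu_i(c)\ge0$, which means that $f_i$ and $f_i\varphi_i$ are regular at $c$. In case (P), formula (\ref{pot}) for the index $l$ shows that $\varphi_i$ is regular at $c$ as well.

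Finally let $F_i\ne F_j$. The resultant of $\chi_i$ and $\chi_j$ is a polynomial in $(x,p)$. It is a product of differences of the independent functions $\lambda_l$, so it is not constant and vanishes on some hypersurface $D$. Along $D$ we have $\bar\lambda_l=\bar\lambda_m$ for some $l,m$ with $F_l=F_i$ and $F_m=F_j$. Now apply Lemma~\ref{coll}.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, and let $f_i\neq0$ and $\varphi_i$ be rational functions.
\begin{itemize}
\item[(a)] Suppose that no $f_i$ has a multiple zero and that all $d_i\ge2n+3$. Then an algebraic polynomial form exists if and only if all $(f_i,\varphi_i)$ equal one pair $(f,\varphi)$ for which $f$ and $f\varphi$ are polynomials.
\item[(b)] Suppose that $f_i$ and $f_j$ have no common multiple zero when $F_i\ne F_j$, and that for each $i$ either $\deg\varphi_i\ge n$ or $\deg f_i\ge n+4$. Then a point polynomial form exists if and only if all $(f_i,\varphi_i)$ equal one pair of polynomials.
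\end{itemize}
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{nec}, with $g=1$ in (a). Sufficiency is Proposition~\ref{shift} in (a) and Lemma~\ref{known} in (b).
\end{proof}

So, under the assumptions of (b), a system that is not covered by the Vi\`ete and Newton results of~\cite{MMK} is not made polynomial by any other point transformation. For $n=2$ we can also remove the assumption on multiple zeros.

\begin{theorem}\label{plane}
Let $n=2$, and suppose that for each $i$ either $\deg\varphi_i\ge2$ or $\deg f_i\ge6$. A point polynomial form exists if and only if all $f_i,\varphi_i$ are polynomials and one of the following holds.
\begin{itemize}
\item[(a)] $F_1=F_2$.
\item[(b)] $f_1$ and $f_2$ have a common multiple zero $c$ such that $\varphi_1(c)=\varphi_2(c)$ and, possibly after exchanging the indices, $f_1''(c)=k^2f_2''(c)$ for a positive integer $k$.
\end{itemize}
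\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{known} and Theorem~\ref{two}(b). Conversely, suppose that a point polynomial form exists. By Theorem~\ref{nec} all $f_i,\varphi_i$ are polynomials. Let $F_1\ne F_2$. The proof of that theorem shows that $\lambda_1,\lambda_2$ are polynomials in $x$. Let $z(x)$ be an irreducible factor of $\lambda_1-\lambda_2$, and let $v$ be the order along $z=0$. By Lemma~\ref{coll}, on $z=0$ both $\lambda_i$ equal a common multiple zero $c$, which we translate to $0$. Since
\[
V_1=-\frac{\varphi_1(\lambda_1)-\varphi_2(\lambda_2)}{\lambda_1-\lambda_2}
\]
is a polynomial, $\varphi_1(0)=\varphi_2(0)$. Put $\kappa_i=\frac12f_i''(0)$ and $k_i=v(\lambda_i)$. If $\kappa_1=\kappa_2=0$ we are done, so assume otherwise.

Let $X_i=\sqrt{f_i(\lambda_i)}\,\partial/\partial\lambda_i$, and define the order of a vector field as the least order of its components in the coordinates $x$. The symmetric square of $X_i$ is the kinetic part of $2h_i$, which is polynomial. So $v(X_i)\ge0$. The symmetric product of $Z_+=X_1+X_2$ and $Z_-=X_1-X_2$ is $(\lambda_1-\lambda_2)G$. Hence
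\begin{equation}\label{ZZ}
v(Z_+)+v(Z_-)\ge v(\lambda_1-\lambda_2)\ge1.
\end{equation}
Take a sign for which $v(Z_\pm)>0$. As $\lambda_i$ is $z^{k_i}$ times a unit, $Z_\pm(\lambda_i)/\lambda_i$ equals $k_iZ_\pm(z)/z$ up to terms of positive order. On the other hand, it takes the value $\sqrt{\kappa_1}$ or $\pm\sqrt{\kappa_2}$ on $z=0$, for $i=1$ or $2$ respectively. So $Z_\pm(z)/z$ has a finite value $\gamma$ on $z=0$, and
\[
\sqrt{\kappa_1}=k_1\gamma,\qquad\pm\sqrt{\kappa_2}=k_2\gamma.
\]
The numbers $\gamma,\kappa_1,\kappa_2$ are then all nonzero. These equations can hold for one sign only, so $v(Z_\mp)=0$. Also $v(Z_\pm)\le v(Z_\pm(z))=1$. By (\ref{ZZ}), $v(\lambda_1-\lambda_2)=1$, and so $\min(k_1,k_2)=1$. Since $\kappa_1/\kappa_2=(k_1/k_2)^2$, condition (b) follows.
\end{proof}

\begin{example}
The bounds in Theorem~\ref{main} are sharp. Take all $f_i=1$ and
\[
\varphi_1=\tfrac12\lambda^{2n+2},\qquad\varphi_2=\dots=\varphi_n=\lambda^{2n+3}.
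\]
The shift $\mu_1=\tilde\mu_1+\lambda_1^{n+1}$ turns $F_1$ into $\frac12\tilde\mu^2+\lambda^{n+1}\tilde\mu$. By Theorem~\ref{two}(a) the system has an algebraic polynomial form. So the bound $2n+3$ cannot be lowered, even for one curve. By Theorem~\ref{main}(b) this system has no point polynomial form.

Theorem~\ref{two}(a) with $\deg f_1=n+3$ and $\deg\varphi_1=n-1$ shows that neither degree bound in Theorem~\ref{main}(b) can be lowered. Theorem~\ref{two}(b) shows that a common double zero is enough to break both parts of Theorem~\ref{main}.
\end{example}

\begin{example}
Let the $f_i$ be nonzero constants, and suppose that the curves are not all equal. If the $\varphi_i$ are combinations of negative powers of $\lambda$, a point polynomial form always exists, by Theorem~\ref{many}(b). If they are polynomials of degree at least $n$, it never exists. If their degrees are at least $2n+3$, no algebraic polynomial form exists either.

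Now take a single curve with $\varphi=\lambda^{2n+3}+1/\lambda$. For $f=\lambda$ there is an algebraic polynomial form but no point polynomial form. For $f=1$ there is neither.
\end{example}

\section{Conclusions}

The question raised in~\cite{MMK} has a positive answer for the systems of Theorems~\ref{many} and~\ref{two}, which allow different $f_i$ and $\varphi_i$ of unbounded degree. When the curves have large degree and the $f_i$ have no multiple zeros, the answer is negative for every algebraic canonical transformation. In that range the systems with a polynomial form are exactly those with one curve and with polynomial $f$ and $f\varphi$. For these, Vi\`ete or Newton coordinates suffice after a shift of momenta.

The classification is not complete outside the stated ranges. When different curves share a multiple zero, we have an exact criterion only for $n=2$ and point transformations. Below the degree bounds we have only sufficient conditions. It would be interesting to know the least order of a common zero that allows $n$ different curves; Theorems~\ref{many} and~\ref{nec} place it between $2$ and $n+2$.

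\end{document}
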